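\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rise}[2]{(#1)^{\overline{#2}}}

\title{Counting Linear Extensions Is as Hard as \#SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the linear extensions of an $n$-element poset can be counted
in time $2^{O(n^{1-\eps})}$ for some $\eps>0$ if and only if the satisfying
assignments of a 3-CNF formula with $m$ clauses can be counted in time
$2^{O(m^{1-\eps})}$ for some $\eps>0$. The equivalence persists for posets
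of height two and for interval orders of dimension at most three. Thus, if
3-SAT requires time $2^{m^{1-o(1)}}$, the exponent of the classical $2^n$
dynamic program is optimal up to a factor $n^{o(1)}$.

The main step is a polynomial-time reduction from \#SAT to posets of height
two that enlarges the instance by only a constant factor. We fix the
positions of six elements, view the remaining volume of the order polytope
as a polynomial in these positions, and show that its top coefficients count
the independent sets of a bipartite graph. The reduction needs only
exponentially accurate approximations of the counts. For interval orders we
work modulo powers of small primes. For the converse we split the
order-preserving maps of an arbitrary poset into few classes, each defined
by few inequalities.
\end{abstract}

\section{Introduction}
Listing the elements of a finite poset $P$ so that each element precedes
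everything above it gives a \emph{linear extension} of $P$. The problem
\#LE asks for the number $e(P)$ of such lists; see~\cite{CP23} for a survey.

For a poset with $n$ elements, dynamic programming over order ideals solves
\#LE in time $O^*(2^n)$~\cite{DMB06}. Kozma~\cite{Koz20} lowered the base for
posets of dimension two. Oka~\cite{Oka26} recently reached $O^*(1.791^n)$ for
all posets and asked how much further the base can be reduced. Kozma and
Tan~\cite{KT26} obtained $O(2.829^n)$ in polynomial space. In October 2026,
two manuscripts~\cite{Ope26,Cla26} announced a refutation of the Exponential
Time Hypothesis: they count the satisfying assignments of a 3-CNF formula
with $m$ clauses in time $2^{O(m/\sqrt{\log m})}$. This removes the usual
reason to expect improvements to stop at some base larger than one. The
question of how far they can go is now a question about the exponent. Can
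\#LE be solved in time $2^{O(n^{1-\eps})}$?

The known hardness results do not answer this. Brightwell and
Winkler~\cite{BW91} proved that \#LE is \#P-complete, Dittmer and
Pak~\cite{DP20} did so for height two and for dimension two, and further
classes are treated in~\cite{ArSS26}. These proofs use gadgets that grow with
the input and enlarge the instance polynomially. To our knowledge, no earlier
reduction from satisfiability excludes a running time such as
$2^{O(n^{0.9})}$.

We show that the question for \#LE is the same as the question for \#3SAT.
Let $\sigma$ be the infimum of all $a>0$ such that \#3SAT on $m$ clauses can
be solved in time $2^{O(m^a)}$. Let $\lambda$ be the corresponding infimum
for \#LE on $n$ elements.

\begin{theorem}\label{thm:main}
If one of the following problems can be solved in time $2^{O(n^{1-\eps})}$
for some $\eps>0$, then so can all the others:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
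\item \#3SAT on formulas with $n$ clauses;
\item \#LE on posets with $n$ elements;
\item \#LE on posets of height two with $n$ elements;
\item \#LE on interval orders of dimension at most three with $n$ elements.
\end{enumerate}
The same equivalence holds for solvability in time $2^{O(n/\log^c n)}$ for
every constant $c$. Moreover,
\[
\sigma\le\lambda\le\frac{2\sigma}{1+\sigma},
\]
and for posets with at most $3n$ cover relations the infimum equals $\sigma$.
\end{theorem}

The central ingredient is a reduction of linear size. It allows clauses of
any width, and clauses of width two cost nothing.

\begin{theorem}\label{thm:linear}
Let $\varphi$ be a CNF formula with $\nu\ge1$ variables that consists of $m$
arbitrary clauses and any number of further clauses of width two. The number
of satisfying assignments of $\varphi$ can be computed in polynomial time
from the values $e(Q)$ for polynomially many posets $Q$ of height two, each
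with at most $36\nu+6m+10$ elements. It suffices to know each $e(Q)$ up to
relative error $2^{-C(\nu+m)}$, where $C$ is an absolute constant.
\end{theorem}

In particular, counting the order ideals of an $n$-element poset, a special
case of \#2SAT, reduces to \#LE on $O(n)$ elements. Also, an algorithm for
\#LE running in time $2^{o(n/\sqrt{\log n})}$ would improve the bound
of~\cite{Ope26,Cla26} for \#3SAT. Those algorithms are compatible with the
hypothesis in the next statement; see~\cite{MIT26} for a discussion of
hypotheses that can replace the Exponential Time Hypothesis.

\begin{corollary}\label{cor:lower}
Suppose that for no $\eps>0$ can 3-SAT on $m$ clauses be decided in time
$2^{O(m^{1-\eps})}$. Then the following hold for every $\eps\in(0,1)$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item \#LE cannot be solved in time $2^{O(n^{1-\eps})}$, either for posets of
height two or for interval orders of dimension at most three.
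\item No algorithm approximates $e(P)$ with a given relative error $\delta$ in
time $n^{O(1)}2^{O(\log^{1-\eps}(1/\delta))}$, even for posets of height two.
\end{enumerate}
\end{corollary}

Our theorems are reductions, and their proofs do not use~\cite{Ope26,Cla26}.
The resulting lower bounds are conditional, and we claim no new unconditional
upper bound.

\subsection{Overview of techniques}

\paragraph{Six hubs in place of large gadgets.}
Up to a factor $n!$, the number $e(P)$ is the volume of the order polytope.
To simulate a Boolean variable we would like an element that lies in one of
two separate ranges and never between them. Convexity prevents this, since
every coordinate of a random point of a polytope has a log-concave density.
We therefore add six elements, called \emph{hubs}, that are shared by the
whole instance. If the hubs are held at fixed positions, the remaining volume
is a polynomial in those positions. In its terms of top weighted degree the
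middle range is absent, and the coefficients count independent sets. The
polynomial is determined by its moments, and a moment is obtained by attaching
leaves to the hubs. Interpolation is thus paid for once, with $O(n)$ elements,
rather than once per variable (Section~\ref{sec:linear}).

\paragraph{Prefix sums modulo small primes.}
For interval orders we use one chain and one antichain, whose elements
represent the edges of a bipartite graph. Placing such an element below or
above the center of the chain orients the edge. Inserting $p-1$ further
elements tests a prefix sum of the indegrees modulo a prime $p$. Modulo $p$,
only orientations with prescribed indegrees survive. We lift this congruence
to prime powers, which lets us keep the primes small
(Section~\ref{sec:interval}).

\paragraph{Sparsifying the order relation.}
A poset can have quadratically many cover relations, so a direct encoding as
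a formula is too long. We bisect the range of positions and branch on elements
with many undecided successors. Most comparabilities are then either implied
or confined to one half of the range, and we recurse
(Section~\ref{sec:sparse}).

\section{Preliminaries}
Let $P=(V,<_P)$ be a poset with $n=|V|$. We say that $P$ has \emph{height two}
if it has no chain of three elements. Its \emph{dimension} is the least number
of linear extensions whose intersection is $<_P$. It is an \emph{interval
order} if its elements can be represented by real intervals so that $u<_Pv$
exactly when the interval of $u$ lies entirely to the left of that of $v$.

The \emph{order polytope} consists of the points $x\in[0,1]^V$ with
$x_u\le x_v$ whenever $u<_Pv$. Its volume is
\begin{equation}\label{eq:vol}
\vol(P)=e(P)/n!,
\end{equation}
since it splits into one simplex of volume $1/n!$ per linear
extension~\cite{Sta86}. Let $\Omega_P(q)$ be the number of maps
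$x\colon V\to[q]=\{1,\dots,q\}$ with $x_u\le x_v$ whenever $u<_Pv$. Linear
extensions are the surjective such maps to $[n]$, so inclusion--exclusion
gives
\begin{equation}\label{eq:omega}
e(P)=\sum_{q=1}^n(-1)^{n-q}\binom nq\Omega_P(q).
\end{equation}

We write $\#\varphi$ for the number of satisfying assignments of $\varphi$.
When formulas are measured by their number of clauses, we assume that every
variable occurs. We write $i_k(G)$ for the number of independent sets of size
$k$ in a graph $G$, and put $t_+=\max(t,0)$ and
$\rise{x}{k}=x(x+1)\cdots(x+k-1)$. All reductions are deterministic Turing
reductions, and logarithms are binary.

\section{A linear-size reduction to height two}\label{sec:linear}
In this section we prove Theorem~\ref{thm:linear}. We pass from formulas to
bipartite graphs, encode the independent sets of such a graph in a volume
polynomial, and recover the polynomial from linear extension counts.

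\subsection{From formulas to bipartite graphs}
The first step is a standard use of inclusion--exclusion; compare the
reductions in~\cite{CDL16}.

\begin{lemma}\label{lem:graph}
Given $\varphi$ as in Theorem~\ref{thm:linear}, one can construct in
polynomial time a bipartite graph $G$ with $N=6\nu+m$ vertices such that
$\#\varphi=\sum_k(-1)^ki_k(G)$.
\end{lemma}
\begin{proof}
Call the two sides $U$ and $W$. For each of the $2\nu$ literals $\ell$, create
vertices $\ell^U\in U$ and $\ell^W\in W$, and join $\ell^U$ to $\bar\ell^{\,W}$.
For each further clause $\ell_1\vee\ell_2$ of width two, join
$\bar\ell_1^{\,U}$ to $\bar\ell_2^{\,W}$. The remaining vertices are
\emph{checkers}. For each variable $x$, one checker in $W$ is adjacent to
$x^U$ and $\bar x^U$, and one checker in $U$ is adjacent to $x^W$ and
$\bar x^W$. For each of the $m$ arbitrary clauses, one checker in $W$ is
adjacent to $\ell^U$ for all literals $\ell$ of the clause.

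Group the independent sets $S$ by their set $L$ of literal vertices. Checkers
are pairwise nonadjacent. Hence the sum of $(-1)^{|S|}$ over a group is
$(-1)^{|L|}$ if every checker has a neighbor in $L$, and is zero otherwise.

Suppose that every checker has a neighbor in $L$. For each variable, $L$
contains $\ell^U$ for one of its literals $\ell$. Then
$\bar\ell^{\,W}\notin L$, so $\ell^W\in L$, and so $\bar\ell^{\,U}\notin L$.
Thus $L$ consists of both copies of the true literals of an assignment, and
$|L|=2\nu$ is even. A set of this form is independent exactly when the further
clauses are satisfied. It has a neighbor of every checker exactly when the
$m$ arbitrary clauses are satisfied.
\end{proof}

\subsection{The volume polynomial}
Let $G$ be any bipartite graph with sides $U,W$ and $N\ge1$ vertices. The
poset $Q_G$ has six hubs $h_1,\dots,h_6$ and three elements $v,v',v''$ for
each vertex $v$ of $G$. Its relations are
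\[
\begin{array}{ll}
u<h_5,\qquad u,h_3<u',\qquad u,h_1<u'' & \text{for } u\in U,\\[2pt]
h_2<w,\qquad w'<w,h_4,\qquad w''<w,h_6 & \text{for } w\in W,\\[2pt]
u<w & \text{for each edge } uw \text{ with } u\in U.
\end{array}
\]
Call $h_1,h_2,h_3$ and the elements $u,w',w''$ \emph{lower}, and all other
elements \emph{upper}. Every relation leads from a lower element to an upper
one, so $Q_G$ has height two.

For $t\in[0,1]^6$, let $F(t)$ be the $3N$-dimensional volume of the section of
the order polytope of $Q_G$ in which $h_i$ has coordinate $t_i$ for every $i$.
Let $\Sigma=\{t:0\le t_1\le\dots\le t_6\le1\}$.

\begin{lemma}\label{lem:poly}
On $\Sigma$, the function $F$ agrees with a rational polynomial $Z$ of degree
at most $3N$. For $0\le k\le N$, the coefficient of $s^{3k}\tau^{2(N-k)}$ in
\[
Z^*(s,\tau):=Z\bigl(\tau,\tfrac12-s,\tfrac12,\tfrac12,\tfrac12+s,1-\tau\bigr)
\]
equals $3^{-k}(-4)^{k-N}\,i_k(G)$.
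\end{lemma}
\begin{proof}
For $t\in\Sigma$, the hubs cut $[0,1]$ into seven slots, whose lengths
$d_0,\dots,d_6$ are affine functions of $t$. Assign a slot to each of the other
$3N$ elements. If the assignment violates a relation, it contributes no volume.
Otherwise it contributes $\prod_j d_j^{|Q_j|}\vol(Q_j)$, where $Q_j$ is the
subposet induced on the elements in slot $j$. Summing over the assignments
proves the first claim.

Now let $s,\tau>0$ with $s+\tau<\frac12$, so that the point defining $Z^*$ lies
in $\Sigma$. Denote the coordinates of $u\in U$ and $w\in W$ by $x_u$ and
$y_w$. Integrating out $w'$ and $w''$, and imposing $h_2<w$, gives $y_w$ the
density
\[
g(y)=\mathbf 1[y>\tfrac12-s]\,\min(y,\tfrac12)\,\min(y,1-\tau).
\]
In the same way $x_u$ receives the density $g(1-x)$. Therefore
\begin{equation}\label{eq:integral}
Z^*(s,\tau)=\int_{[0,1]^N}\prod_{u\in U}g(1-x_u)\prod_{w\in W}g(y_w)
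\prod_{uw\in E(G)}\mathbf 1[x_u<y_w]\;dx\,dy .
\end{equation}
Split the support of each coordinate into three zones:
\[
\begin{array}{llll}
\toprule
\text{zone} & \text{range of } x_u & \text{range of } y_w & g(y)\\
\midrule
\text{active} & (\frac12,\frac12+s) & (\frac12-s,\frac12) & y^2\\[3pt]
\text{stray} & (\frac12-s,\frac12) & (\frac12,\frac12+s) & y/2\\[3pt]
\text{idle} & (0,\frac12-s) & (\frac12+s,1) & \min(y,1-\tau)/2\\
\bottomrule
\end{array}
\]
An idle vertex satisfies all its edge constraints, wherever its neighbors lie
in their supports. It therefore contributes the factor
\[
\iota=\frac12\int_{1/2+s}^1\min(y,1-\tau)\,dy
=\frac{1-(\frac12+s)^2-\tau^2}{4}.
\]
Consider the part of~\eqref{eq:integral} with active set $A$ and stray set $T$.
Write each of these coordinates as $\frac12+s\xi$. The domain of the variables
$\xi$ does not depend on $s$ or $\tau$. The densities have degree two in $s$
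for active vertices and degree one for stray vertices, and the Jacobian is
$s^{|A|+|T|}$. This part is thus
\[
\iota^{\,N-|A|-|T|}R_{A,T}(s),\qquad \deg R_{A,T}\le3|A|+2|T|,
\]
for a polynomial $R_{A,T}$. The sum of these expressions agrees with $Z^*$ on
an open set, and so equals $Z^*$ as a polynomial.

Give $s$ weight $2$ and $\tau$ weight $3$. Then $\iota$ has weighted degree
$6$, with top part $-\tau^2/4$. The part indexed by $(A,T)$ has weighted degree
at most $6N-2|T|$, so only $T=\varnothing$ contributes in weighted degree $6N$.

If $A$ contains an edge $uw$, then $x_u>\frac12>y_w$ and
$R_{A,\varnothing}=0$. If $A$ is independent, then
\[
R_{A,\varnothing}(s)=\Bigl(\int_{1/2-s}^{1/2}y^2\,dy\Bigr)^{|A|},
\]
whose leading term is $(s^3/3)^{|A|}$. The part of $Z^*$ of weighted degree
$6N$ is therefore
\[
\sum_{k=0}^N i_k(G)\,(s^3/3)^k(-\tau^2/4)^{N-k}.\qedhere
\]
\end{proof}

\subsection{Recovering the polynomial}
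We cannot fix the coordinates of the hubs, and in height two we cannot even
put them in a chain. Both effects can be obtained by linear algebra.

\begin{lemma}\label{lem:moments}
The polynomial $Z$ can be computed in polynomial time from the values $e(Q)$
for $O(N^6)$ posets $Q$ of height two with at most $6N+10$ elements. If these
values have relative error at most $\delta$, then the computed coefficients
have additive error at most $2^{O(N)}\delta$.
\end{lemma}
\begin{proof}
The weight
\[
\omega(t)=(t_2-t_1)_+\,(t_3-t_2)_+\,\mathbf 1[t_3<t_4]\,(t_5-t_4)_+\,(t_6-t_5)_+
\]
on $[0,1]^6$ vanishes outside $\Sigma$ and is positive in its interior. For
vectors $\kappa$ of six nonnegative integers with sum at most $3N$, the
polynomials
\[
\mu_\kappa(t)=\prod_{i=1}^3(1-t_i)^{\kappa_i}\prod_{i=4}^6t_i^{\kappa_i}
\]
form a basis of the polynomials of degree at most $3N$. We first compute the
moments
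\[
b_\kappa=\int_{[0,1]^6}\omega\,\mu_\kappa F\,dt=\int_\Sigma\omega\,\mu_\kappa Z\,dt .
\]

Adding a new upper element above a nonempty set $I$ of lower hubs multiplies
$F(t)$ by $1-\max_{i\in I}t_i$. Adding a new lower element below a nonempty set
$I$ of upper hubs multiplies it by $\min_{i\in I}t_i$. Hence the factor
$\mu_\kappa$ is produced by at most $3N$ new elements. The relation $h_3<h_4$
produces the factor $\mathbf 1[t_3<t_4]$. For the other four factors of
$\omega$ we use
\begin{align*}
(t_{i+1}-t_i)_+&=(1-t_i)-\bigl(1-\max(t_i,t_{i+1})\bigr) && (i=1,2),\\
(t_{i+1}-t_i)_+&=t_{i+1}-\min(t_i,t_{i+1}) && (i=4,5).
\end{align*}
Each term on the right is produced by one new element. So $b_\kappa$ is a
signed sum of the volumes of $16$ posets, each with at most
$(3N+6)+3N+4$ elements. All their relations lead from lower to upper elements.
By~\eqref{eq:vol}, their linear extension counts determine $b_\kappa$.

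Write $Z=\sum_\kappa z_\kappa\mu_\kappa$. Then $Mz=b$, where
$M_{\kappa\kappa'}=\int_\Sigma\omega\mu_\kappa\mu_{\kappa'}\,dt$. This Gram
matrix is positive definite and has order $O(N^6)$. Its entries are rational
and can be found in polynomial time by six successive integrations of a
polynomial. Solving the system gives $Z$.

For the error bound, fix a box $K$ in the interior of $\Sigma$. On $K$, the
weight $\omega$ is bounded below by a positive constant. Products of Legendre
polynomials for the sides of $K$ give an orthonormal basis, in $L^2(K)$, of the
polynomials of degree at most $3N$. Each of its members has coefficients of
absolute value $2^{O(N)}$ in the basis $(\mu_\kappa)$. Hence every real vector
$a$ satisfies
\[
\|a\|_2^2\le2^{O(N)}\int_K\Bigl(\sum_\kappa a_\kappa\mu_\kappa\Bigr)^2dt
\le2^{O(N)}\,a^{\mathsf T}Ma,
\]
and so $\|M^{-1}\|\le2^{O(N)}$. All volumes are at most one, so each $b_\kappa$
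has error at most $16\delta$. The claim follows, since passing to the monomial
basis costs another factor $2^{O(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Construct $G$ by Lemma~\ref{lem:graph}, compute $Z$ by Lemma~\ref{lem:moments},
read off the numbers $i_k(G)$ by Lemma~\ref{lem:poly}, and return their
alternating sum. The posets have at most $6N+10=36\nu+6m+10$ elements. Passing
from $Z$ to the integers $i_k(G)$ multiplies errors by at most $2^{O(N)}$. So
for large enough $C$, relative error $2^{-C(\nu+m)}$ lets us recover these
integers by rounding.
\end{proof}

We record one more property. Suppose that $\varphi$ is a 3-CNF formula and that
all its clauses are counted in $m$. Then $G$ has at most $6\nu+3m\le3N$ edges.
A queried poset with $3N+10+j$ elements has at most $8N+9+j$ comparable pairs,
which is at most three per element.

\section{Interval orders of dimension three}\label{sec:interval}
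The next reduction trades running time against the size of the queries.

\begin{theorem}\label{thm:interval}
Let $H$ be a bipartite graph with $N$ vertices and maximum degree at most three,
and let $5\le R\le N$. The number of perfect matchings of $H$ can be computed in
time $2^{O((N/R)\log N)}$ from values $e(Q)$, where each $Q$ is an interval
order of dimension at most three with $O(RN)$ elements.
\end{theorem}

\subsection{A chain and an antichain}
Let $B$ be a finite set in which every $b$ has a \emph{left reach} $l_b\ge0$ and
a \emph{right reach} $r_b\ge0$, both integers. For an integer $a\ge1$, take a
chain whose gaps, including the two outer ones, are from bottom to top
$\max_b l_b$ left gaps, $a$ central gaps, and $\max_b r_b$ right gaps. The
\emph{window} of $b$ consists of all central gaps, the $l_b$ nearest left gaps,
and the $r_b$ nearest right gaps. Define $Q_a$ by adding each $b\in B$ to the
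chain, above the chain elements that lie below its window and below those that
lie above it. Any two windows share a gap, so $B$ is an antichain.

For $S\subseteq B$, list the left reaches of its elements as
$\rho_1\le\dots\le\rho_{|S|}$ and put
\[
\Lambda_l(S)=\prod_{i=1}^{|S|}(\rho_i+i-1).
\]
Define $\Lambda_r(S)$ in the same way from the right reaches.

\begin{lemma}\label{lem:window}
Each $Q_a$ is an interval order of dimension at most three. The sum
\[
\Psi=\sum_{S\subseteq B}\Lambda_l(S)\,\Lambda_r(B\setminus S)
\]
can be computed in polynomial time from $e(Q_1),\dots,e(Q_{|B|+1})$.
\end{lemma}
\begin{proof}
Represent the gaps by consecutive integers, the chain elements by the
half-integers between them, and each $b$ by the interval spanned by its window.
This is an interval representation.

For the dimension we use three linear extensions. The first puts each $b$ in the
lowest gap of its window, and the second puts it in the highest. The third puts
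all of $B$ in one central gap, in the reverse of its order in the first. A chain
element incomparable with $b$ is on different sides of $b$ in the first two
extensions. Two elements of $B$ are ordered differently in the first and third.

To count linear extensions, let $S,S_0,S_1$ be the sets of elements of $B$ that
go into left, central and right gaps. Insert the elements of $S$ in order of
nondecreasing left reach. All earlier insertions lie within reach of the current
element, so the $i$th has $\rho_i+i-1$ available positions. The other two sets
are treated in the same way, and we obtain
\[
e(Q_a)=\sum_{B=S\sqcup S_0\sqcup S_1}\Lambda_l(S)\,\rise{a}{|S_0|}\,\Lambda_r(S_1).
\]
The right side is a polynomial in $a$ of degree at most $|B|$. Its value at
$a=0$ is $\Psi$, which we find by interpolation.
\end{proof}

\subsection{Testing indegrees}
Let the sides of $H$ be $U=\{u_1,\dots,u_k\}$ and $W$. For
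$\gamma\in\Gamma:=\{0,1,2,3\}^{V(H)}$, let $c(\gamma)$ be the number of
orientations of $H$ with indegree vector $\gamma$. We write $d(\gamma,\beta)$
for the number of coordinates in which two vectors differ.

\begin{lemma}\label{lem:test}
Given $\gamma\in\Gamma$ and a prime $p\ge5$, one can construct a set $B$ of size
$O(pN)$ with reaches $O(pN)$ such that
\begin{equation}\label{eq:test}
\Psi=\sum_{\beta\in\Gamma}\theta(\beta)\,c(\beta).
\end{equation}
Here the $\theta(\beta)$ are integers, $\theta(\gamma)$ is not divisible by $p$,
and $\theta(\beta)$ is divisible by $p^{\lceil d(\gamma,\beta)/2\rceil}$. The
construction and the evaluation of each $\theta(\beta)$ take time polynomial in
$pN$.
\end{lemma}
\begin{proof}
For $\beta\in\Gamma$ put $s_i(\beta)=\sum_{j<i}(\beta(u_j)+p-1)$. Choose greedily
integers $1\le\rho_1\le\rho_1'\le\rho_2\le\dots\le\rho_k'\le2pk$ with
\[
\rho_i+s_i(\gamma)\equiv1,\qquad
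\rho_i'+s_i(\gamma)+\gamma(u_i)\equiv1\pmod p .
\]
The set $B$ contains the edges of $H$, and every edge at $u_i$ has left reach
$\rho_i$. For each $i$ it also contains $p-1$ \emph{probes} with left reach
$\rho_i'$ and right reach zero. Repeat the construction for $W$ with left and
right exchanged. This gives the edges their right reaches and adds probes with
left reach zero.

In a nonzero term of $\Psi$, the set $S$ contains all probes of $U$ and no probe
of $W$. Orient the edges in $S$ towards $U$ and the other edges towards $W$. If
this orientation has indegree vector $\beta$, then
\begin{equation}\label{eq:left}
\Lambda_l(S)=\prod_{i=1}^k\rise{\rho_i+s_i(\beta)}{\beta(u_i)}\;
\rise{\rho_i'+s_i(\beta)+\beta(u_i)}{p-1}.
\end{equation}
There is a similar expression for $\Lambda_r(B\setminus S)$. Define
$\theta(\beta)$, for every $\beta\in\Gamma$, as the product of the two
expressions. Then~\eqref{eq:test} holds.

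For $\beta=\gamma$, the $i$th factor of~\eqref{eq:left} is congruent to
$\gamma(u_i)!\,(p-1)!$, which is nonzero modulo $p$. For general $\beta$, put
$D_i=\sum_{j\le i}(\beta(u_j)-\gamma(u_j))$, so that $D_0=0$. The second rising
factorial in the $i$th factor is congruent to $\rise{1+D_i}{p-1}$. It is
divisible by $p$ unless $D_i\equiv0\pmod p$.

If $\beta(u_i)\ne\gamma(u_i)$, then $0<|D_i-D_{i-1}|<p$, so at least one of
$D_{i-1},D_i$ is nonzero modulo $p$. Each $D_i$ is used in this way by at most
two vertices. Hence the exponent of $p$ in~\eqref{eq:left} is at least half the
number of vertices of $U$ at which $\beta$ and $\gamma$ differ. The same
argument applies to $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Fix a prime $5\le p\le R$. We compute $c(\gamma)$ modulo $p^j$, for any
$\gamma\in\Gamma$ and $j\ge1$, by recursion on $j$. Obtain $\Psi$ from
Lemmas~\ref{lem:window} and~\ref{lem:test}, using posets with $O(RN)$ elements.
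Since $\theta(\gamma)$ is invertible modulo $p^j$, it remains to find the other
terms of~\eqref{eq:test} modulo $p^j$.

Let $\beta\ne\gamma$ and $h=\lceil d(\gamma,\beta)/2\rceil$. If $h\ge j$, the
term vanishes modulo $p^j$. Otherwise it suffices to compute $c(\beta)$ modulo
$p^{j-h}$ recursively. At most $(4N)^{2h}$ vectors have a given value of $h$, so
the number $T(j)$ of calls satisfies
\[
T(j)\le1+\sum_{h=1}^{j-1}(4N)^{2h}\,T(j-h).
\]
Induction gives $T(j)\le(32N^2)^j$.

We may assume that $H$ has no isolated vertex. Orient the edges of a perfect
matching towards $U$ and all other edges towards $W$. This shows that the number
of perfect matchings is $c(\gamma)$ for the vector with $\gamma(u)=1$ on $U$ and
$\gamma(w)=\deg(w)-1$ on $W$. This number is at most $3^N$. By Chebyshev's bound,
the product of the primes in $[5,R]$ is $2^{\Omega(R)}$. So for some $j=O(N/R)$,
the residues modulo $p^j$ for these primes determine $c(\gamma)$ by the Chinese
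remainder theorem. The total time is $N^{O(j)}=2^{O((N/R)\log N)}$.
\end{proof}

\section{Sparsifying the order relation}\label{sec:sparse}
We turn to the converse. A \emph{system} for maps $x\colon V\to[q]$ consists of
an interval of allowed values for each $x_v$, called its \emph{range}, and a
list of inequalities $x_u\le x_v$. Ranges may be empty.

\begin{lemma}\label{lem:sparse}
Let $P$ have $n$ elements, let $q\ge2$ and $\Delta\ge1$ be integers, and put
$L=\lceil\log q\rceil$. The maps counted by $\Omega_P(q)$ form the disjoint union
of the solution sets of at most $(3\Delta)^{nL/\Delta}$ systems, each with at
most $nL\Delta$ inequalities. The systems can be listed in polynomial time per
system.
\end{lemma}
\begin{proof}
We describe a branching procedure that maintains a system and a collection of
\emph{tasks}. A task is a triple $(J,A,B)$, where $J\subseteq[q]$ is an interval
and $A,B\subseteq V$ may overlap. It stands for the inequalities $x_a\le x_b$
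for all $a\in A$ and $b\in B$ with $a<_Pb$. For every task we keep the invariant
that the current ranges force
\[
x_a\le\max J\quad(a\in A),\qquad x_b\ge\min J\quad(b\in B).
\]
Initially all ranges are $[q]$, the list of inequalities is empty, and the only
task is $([q],V,V)$.

Tasks are processed in a fixed order. If $|J|=1$, the inequalities of the task
follow from the invariant, and we delete it. Otherwise split $J$ evenly into a
lower part $J_0$ and an upper part $J_1$, and let $t=\max J_0$. Start with
$A_0=B_1=\varnothing$. While some $a\in A\setminus A_0$ has more than $\Delta$
successors in $B\setminus B_1$, take the first such $a$ and branch:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item impose $x_a\le t$ and add $a$ to $A_0$; or
\item impose $x_a>t$, impose $x_b>t$ for all successors $b\in B$ of $a$, and add
these successors to $B_1$.
\end{enumerate}
The task requires $x_a\le x_b$ for these successors. Hence the two branches
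partition the maps that satisfy the current system and tasks. After either
branch, $a$ cannot be chosen again in this task.

When the loop ends, put $A_1=A\setminus A_0$ and $B_0=B\setminus B_1$. The
inequalities of the task fall into four groups. Those from $A_0$ to $B_1$ follow
from the ranges. There are at most $\Delta|A|$ from $A_1$ to $B_0$, and we add
them to the system. The other two groups are represented by the new tasks
$(J_0,A_0,B_0)$ and $(J_1,A_1,B_1)$, which replace the old task and satisfy the
invariant. This step does not change the set of solutions. When no task remains,
we output the system.

Consider one run from the start to an output. Tasks at the same depth of
subdivision have pairwise disjoint sets $A$ and pairwise disjoint sets $B$. Only
tasks at depths $0,\dots,L-1$ have $|J|>1$. So the run adds at most $nL\Delta$
inequalities and branches at most $nL$ times. Each choice of type~(ii) adds more
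than $\Delta$ elements to $B_1$, so there are at most $nL/\Delta$ such choices.
The run is determined by their positions. The number of outputs is therefore at
most
\[
\sum_{i\le nL/\Delta}\binom{nL}{i}\le(3\Delta)^{nL/\Delta}.
\]
Each run takes polynomial time, and a depth-first search lists all runs.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $P$ have $n\ge2$ elements and let $1\le\Delta\le n$ be an integer. Then
$e(P)$ can be computed in time $2^{O((n/\Delta)\log^2n)}$ from the numbers of
satisfying assignments of 3-CNF formulas with $O(n\Delta\log^2n)$ clauses. If $P$
has $O(n)$ cover relations, then polynomial time and formulas with $O(n\log n)$
clauses suffice.
\end{theorem}
\begin{proof}
By~\eqref{eq:omega} it suffices to compute $\Omega_P(q)$ for $2\le q\le n$, since
$\Omega_P(1)=1$. Apply Lemma~\ref{lem:sparse} and write each $x_v$ in binary.
Each range and each inequality is checked by a circuit with $O(\log n)$ gates.
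Introduce a variable and a constant number of clauses for each gate. This
converts a system into a 3-CNF formula of the stated size with the same number
of solutions. For the last claim, use the single system whose ranges are $[q]$
and whose inequalities are the cover relations.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We need one external result, a size bound for Valiant's reduction to the
permanent~\cite{Val79}. The following form is established in the proof
of~\cite[Theorem~1.3]{DHM14}.

\begin{lemma}[\cite{Val79,DHM14}]\label{lem:permanent}
For a 3-CNF formula $\varphi$ with $m\ge2$ clauses, $\#\varphi$ can be computed
in polynomial time from the numbers of perfect matchings of bipartite graphs
with $O(m\log m)$ vertices and edges.
\end{lemma}

We may take these graphs to have maximum degree three. Indeed, replace a vertex
of degree at least four by a path on three vertices. Give two of its edges to one
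end of the path and the remaining edges to the other end. This preserves
bipartiteness and the number of perfect matchings, and repeating it increases the
size by only a constant factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write (a), (b), (c), (d) for the assertions that the respective problems have
algorithms of the stated speed. Clearly (b) implies (c) and (d).
Theorem~\ref{thm:linear} shows that (c) implies (a) in both versions of the
equivalence, since a 3-CNF formula with $m$ clauses has at most $3m$ variables.
It also gives $\sigma\le\lambda$.

\emph{(a) implies (b).} Suppose that \#3SAT can be solved in time $2^{O(m^a)}$
with $0<a<1$. Apply Theorem~\ref{thm:converse} with
$\Delta=\lceil n^{(1-a)/(1+a)}\rceil$. Both $n/\Delta$ and $(n\Delta)^a$ are
$O(n^{2a/(1+a)})$, so \#LE can be solved in time
\[
2^{O(n^{2a/(1+a)}\log^2n)}.
\]
Since $2a/(1+a)<1$, this proves the first version. Letting $a$ decrease to
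$\sigma$ gives $\lambda\le2\sigma/(1+\sigma)$ when $\sigma<1$, and the bound is
trivial when $\sigma=1$.

For the second version, fix $c\ge1$. Take $\Delta=\lceil\log^{c+2}n\rceil$ and use
a \#3SAT algorithm running in time $2^{O(m/\log^{2c+4}m)}$. The formulas have
$O(n\log^{c+4}n)$ clauses, and the total time is $2^{O(n/\log^cn)}$.

\emph{(d) implies (a).} Suppose that problem (d) can be solved in time
$2^{O(n^a)}$ with $0<a<1$. For large $N$, Theorem~\ref{thm:interval} with
$R=\lceil N^{(1-a)/(1+a)}\rceil$ counts the perfect matchings of a bipartite graph
of maximum degree three in time $2^{O(N^{2a/(1+a)}\log N)}$. By
Lemma~\ref{lem:permanent}, it suffices to do this for $N=O(m\log m)$, which gives
the first version.

For the second, take $R=\lceil\log^{c+1}N\rceil$ and an algorithm for (d) running
in time $2^{O(n/\log^{2c+1}n)}$. This counts perfect matchings in time
$2^{O(N/\log^cN)}$ and solves \#3SAT in time $2^{O(m/\log^{c-1}m)}$. Here $c\ge1$
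is arbitrary.

Finally, consider posets with at most $3n$ cover relations. By the observation at
the end of Section~\ref{sec:linear}, the infimum for this class is at least
$\sigma$. By the last claim of Theorem~\ref{thm:converse}, it is at most $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Part~(i) follows from Theorem~\ref{thm:main}. For part~(ii), run the supposed
algorithm on the posets of Theorem~\ref{thm:linear} with
$\delta=2^{-C(\nu+m)}$. This solves \#3SAT in time $2^{O(m^{1-\eps})}$.
\end{proof}

\section{Further context and discussion}
\paragraph{Reductions by interpolation and congruences.}
Polynomial interpolation is a standard tool in counting complexity. Its cost in
instance size was studied by Dell et al.~\cite{DHM14}, and
Curticapean~\cite{Cur18} removed that cost in many cases by allowing
subexponentially many queries. In Section~\ref{sec:linear} the interpolation
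parameters are the positions of six shared elements, so polynomially many queries
of linear size suffice. That section also gives a short proof of the theorem of
Dittmer and Pak for height two~\cite{DP20}. Padding a poset so that unwanted terms
vanish modulo a prime is the method of Brightwell and Winkler~\cite{BW91}, also
used in~\cite{DP20}. Recovering a count from its residues modulo powers of small
primes follows the work of Bj\"orklund, Husfeldt and Lyckberg on the
permanent~\cite{BHL17}.

\paragraph{Sparsification.}
Branching on vertices of high degree goes back to work on independent
sets~\cite{KW82,JS99} and underlies the sparsification lemma of Impagliazzo,
Paturi and Zane~\cite{IPZ01}. Related container arguments were recently used for
set cover and Hamiltonicity~\cite{KKN26}. Lemma~\ref{lem:sparse} applies this
branching at every node of a bisection of the range. Its cost stays small because
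each element passes to only one child task in each of its two roles.

\paragraph{Approximate counting.}
Volume estimation~\cite{DFK91} gives a randomized approximation of $e(P)$ with
relative error $\delta$ in time polynomial in $n$ and $1/\delta$. Under the
randomized form of its hypothesis, Corollary~\ref{cor:lower}(ii) applies to
randomized algorithms as well, since their error probability can be reduced by
taking medians. It shows that the logarithm of the dependence on $1/\delta$ cannot
be reduced from $O(\log(1/\delta))$ to any smaller power of $\log(1/\delta)$.

\paragraph{Open questions.}
For general posets, Theorem~\ref{thm:main} determines $\lambda$ from $\sigma$ only
when $\sigma\in\{0,1\}$. By Theorem~\ref{thm:linear}, proving $\lambda=\sigma$ in
all cases would show that \#2SAT, measured by its number of variables, has exponent
at most $\sigma$. We do not know whether $\lambda$ equals the exponent of \#2SAT.
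We also do not know whether there is a linear-size reduction to posets whose
comparability graph has bounded degree, since ours relies on hubs of large degree.

\section*{AI methodology and disclosure}
This manuscript, including its proofs, was produced by an AI system. It has not
been checked by a human reader or by a proof assistant.

\end{document}
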